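\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qm}{q_{\rm min}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\QED}{\hspace*{\fill}\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof:} }

\begin{document}
\begin{center}
{\Large\bf On the optimal rate of visible coding for mixed states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the optimal rate of visible compression, under the global fidelity
criterion, for every source of two qubit states and for every source of
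commuting states whose incidence graph has at most one cycle in each
component. For these sources it is optimal to send purifications, and at any
lower rate the fidelity decays exponentially. The proof rests on a norm
inequality for block matrices, which also settles a conjecture on the
additivity of the entanglement of purification.
\end{abstract}

\section{Introduction}

A source of pure quantum states can be compressed to the entropy of its
average state, and no further \cite{Sch}. For a source $\{p_i,\rho_i\}$ of
mixed states, Horodecki \cite{Hor98} and Barnum, Caves, Fuchs, Jozsa and
Schumacher \cite{BCFJS} proved that the rate is at least the Holevo quantity
$\chi=S(\sum_ip_i\rho_i)-\sum_ip_iS(\rho_i)$. They also observed that a sender
who knows the identity of each signal can compress purifications of the
signals. The two bounds differ even for a pair of biased coins, and
\cite{BCFJS} left open whether either is the true rate.

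The blind problem, in which the sender does not know the signals, has since
been solved by Koashi and Imoto \cite{KI}. For the visible problem, Horodecki
\cite{Hor00} and Hayashi \cite{Hay} expressed the rate as a limit of
optimizations over blocks of unbounded length, namely the regularized
entanglement of purification \cite{THLD}. Khanian's strong converse bound
\cite{Kha} involves a similar limit. The entanglement of purification is not
additive in general \cite{KG,KN}, and Negari and Khanian \cite{NK} left its
additivity as a conjecture even for classical states of two qubits. If sender
and receiver share randomness, $\chi$ is attainable for commuting signals
\cite{DVC,Win}, and Polloreno \cite{Pol} has characterized all sources for
which it is attainable. None of these results gives the unassisted rate for
the two coins.

Here we prove a lower bound that meets the purification bound for a large
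class of sources. For any two qubit states, commuting or not, with prior
probabilities $p_1,p_2$ and fidelity $F$, the optimal rate is
\begin{equation}\label{pair}
\qm=h\!\left(\frac{1+\sqrt{1-4p_1p_2(1-F)}}{2}\right),
\end{equation}
where $h$ is the binary entropy. We also obtain the exact rate for commuting
sources with any number of signals, provided that the graph joining each signal
to the basis vectors in its support has at most one cycle in each component.

The main tool is a norm compression inequality, which bounds the Schatten
$r$-norm of a block matrix in terms of the norms of its blocks. For $2\times2$
block matrices, such inequalities were proved by King \cite{King} in the
positive case and by King and Nathanson \cite{KiNa} for diagonal blocks.
Audenaert \cite{Aud} conjectured the inequality for two block rows and proved
it for $r\ge4$, whereas coding rates require $r$ near 2. In that range Fang
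\cite{Fang} proved the triangular $2\times2$ case, extending an entropy
inequality of Tang, Zhu, Bai and Wang. The balanced $2\times2$ case follows
from Hein\"avaara's proof of Hanner's inequality \cite{Hei}; its entropic form
has been applied to entanglement cost in \cite{Dong} and in \cite{Fang2}, where
it is credited to Lin. A recent preprint on two block rows \cite{Vuo} is
discussed in Remark~12. Our inequality allows any number of rows and columns,
and its proof uses none of these results. To our knowledge both this extension
and the coding theorems are new.

Section 2 states the problem and attaches a graph and a matrix to each
measurement on the signals. Section 3 gives the upper bound, and Section 4
evaluates it in examples. Section 5 proves the matching lower bound, deduces
the conjecture of \cite{NK}, and says which sources remain untreated. The two
lemmas behind the norm inequality are proved in the appendices.

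\section{Formulation of the Problem}

Logarithms are to base 2. We write $S$ for the von Neumann entropy,
$S_\alpha(\rho)=(1-\alpha)^{-1}\log\tr\rho^\alpha$ for the R\'enyi entropy, with
$S_1=S$, and $\|X\|_r=(\tr|X|^r)^{1/r}$ for the Schatten norm. The fidelity is
$F(\rho,\sigma)=\|\rho^{1/2}\sigma^{1/2}\|_1^2$.

A source $E=\{p_i,\rho_i\}$ is a finite list of finite-dimensional states with
probabilities $p_i>0$. It emits the string $\bi=i_1\ldots i_N$ with probability
$p_\bi=p_{i_1}\cdots p_{i_N}$, and we put
$\rho_\bi=\rho_{i_1}\otimes\cdots\otimes\rho_{i_N}$. In a visible code of
dimension $D$, Alice is told $\bi$ and sends any state $\omega_\bi$ on
$\mathbb C^D$. Bob applies a completely positive, trace-preserving map
$\mathcal D$. They share no randomness or entanglement. The global fidelity of
the code is
\[
\overline F=\sum_\bi p_\bi\,F\big(\rho_\bi,\mathcal D(\omega_\bi)\big).
\]
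The optimal rate $\qm$ is the infimum of those $q$ for which there are codes
with $D\le2^{Nq}$ and $\overline F\to1$ as $N\to\infty$.

A measurement $\{\Pi_j\}$ on one signal gives a joint distribution
$P_{ij}=p_i\tr\rho_i\Pi_j$. Its {\em graph\/} $\Gamma$ has a vertex for each
row $i$, a vertex for each column $j$, and an edge $ij$ whenever $P_{ij}>0$.
We call a bipartite graph {\em sparse\/} if each connected component contains
at most one cycle.

On a sparse graph we fix signs $\varepsilon_e=\pm1$ on the edges such that
\begin{equation}\label{sign}
\text{the product of the signs around a cycle of length $2k$ is $(-1)^k$.}
\end{equation}
For instance, put one minus sign on each cycle whose length is not divisible
by 4. For a measurement with a sparse graph we then define
\begin{equation}\label{Mg}
M_{ij}=\varepsilon_{ij}\sqrt{P_{ij}},\qquad g=MM^\dagger .
\end{equation}
The matrix $g$ is a density matrix indexed by the signals.

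\section{The Purification Upper Bound for $\qm$}

Call a measurement {\em matched\/} to the source if its graph is sparse and the
$\rho_i$ have purifications $\ket{\psi_i}$ with
$\sqrt{p_ip_k}\,\langle\psi_i|\psi_k\rangle=g_{ik}$ for all $i,k$.

\head{Proposition 1} \cite{Hor98,BCFJS}. For a matched measurement,
$\qm\le S(g)$.
\pf The state $\sum_ip_i\proj{\psi_i}$ has the same nonzero eigenvalues as $g$.
Alice sends the purifications by Schumacher coding at any rate above $S(g)$.
Bob discards the purifying systems, which cannot lower the fidelity. \QED

\head{Proposition 2}. A matched measurement exists in each of the following
cases.
\begin{itemize}
\item[(a)] The signals are diagonal in a basis $\{\ket j\}$, and the
measurement in that basis has a sparse graph.
\item[(b)] There are two signals, and the operator
$O=\rho_1^{-1/2}(\rho_1^{1/2}\rho_2\rho_1^{1/2})^{1/2}\rho_1^{-1/2}$ on the
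support of $\rho_1$ has at most two distinct nonzero eigenvalues. In this case
$S(g)$ is the right side of (\ref{pair}).
\end{itemize}
Case (b) includes every pair in which one state has rank at most two, and hence
every pair of qubit states.
\pf For (a), take $\ket{\psi_i}=p_i^{-1/2}\sum_jM_{ij}\ket j\ket j$.

For (b), use the measurement of Fuchs and Caves \cite{FC}. It consists of the
eigenprojectors $\Pi_j$ of $O$, with eigenvalues $o_j$, and the projector onto
the kernel of $\rho_1$. Since $O\rho_1O$ is the compression of $\rho_2$ to the
support of $\rho_1$, we have $\tr\rho_2\Pi_j=o_j^2\tr\rho_1\Pi_j$. At most two
outcomes are therefore joined to both signals. The only possible cycle has
length 4, and all signs may be taken positive. Then $g_{ii}=p_i$ and
\[
g_{12}=\sqrt{p_1p_2}\sum_jo_j\tr\rho_1\Pi_j=\sqrt{p_1p_2}\,\tr\rho_1O
=\sqrt{p_1p_2F(\rho_1,\rho_2)}.
\]
Uhlmann's theorem \cite{Uhl} supplies purifications with overlap $\sqrt F$.
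Diagonalizing $g$ gives (\ref{pair}). \QED

\section{Examples}

Theorem 10 below shows that each rate computed in this section is optimal.

\head{Example 3} (Two coins). Let $\rho_1={\rm diag}(\epsilon,1-\epsilon)$ and
$\rho_2={\rm diag}(1-\epsilon,\epsilon)$ be equally likely, as in Example~12 of
\cite{BCFJS}. Then
\[
S(g)=h\big(\tfrac12+\sqrt{\epsilon(1-\epsilon)}\big),\qquad
\chi=1-h(\epsilon).
\]
For $\epsilon=(1-\delta)/2$ and $\delta\to0$, the ratio $S(g)/\chi$ grows like
$\ln(1/\delta)$. The optimal rate can thus exceed the Holevo quantity by an
arbitrarily large factor. \QED

\head{Example 4} (Erasure). Let
$\rho_i=(1-\epsilon)\proj i+\epsilon\proj0$, $i=1,\ldots,d$, be equally likely.
The graph is sparse, having no cycles. The matrix $g$ has one eigenvalue
$\lambda=\epsilon+(1-\epsilon)/d$ and $d-1$ eigenvalues $(1-\epsilon)/d$, so
\[
S(g)=h(\lambda)+(1-\lambda)\log(d-1),\qquad\chi=(1-\epsilon)\log d .
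\]
The difference tends to $h(\epsilon)$ as $d\to\infty$. \QED

\head{Example 5} (A ring). Let $\rho_i=\frac12(\proj i+\proj{i+1})$ be equally
likely, with $i$ taken modulo $d\ge3$. The graph is a cycle of length $2d$.
Rule (\ref{sign}) is met by the purifications
$(\ket i\ket i-\ket{i+1}\ket{i+1})/\sqrt2$, and $g$ has eigenvalues
\[
\frac{1-\cos(2\pi k/d)}{d},\qquad k=0,\ldots,d-1 .
\]
For $d=3$ this is the ``photographic negative'' source of \cite{BCFJS}. The
bounds given there are $\log\frac32\approx0.585$ and
$\frac23+\log\frac32\approx1.252$. With the signs included, the rate is exactly
one qubit per signal. \QED

\section{A Matching Lower Bound}

The idea of the argument is as follows. A code of dimension $D$, followed by a
measurement, defines a block matrix of rank at most $D$. If the code is
faithful, its block norms resemble the absolute values of the entries of
$M^{\otimes N}$. Low rank forces a large Schatten $r$-norm for $r>2$. We will
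show that no choice of blocks gives a larger $r$-norm than the scalar matrix
$M^{\otimes N}$ itself.

We need two lemmas. A matrix or block matrix is said to be {\em on\/} $\Gamma$
if its entries vanish except at the edges of $\Gamma$.

\head{Lemma 6}. Let $\Gamma$ be sparse, let $2<r<4$, and let $M$ be a real
matrix on $\Gamma$ with $\varepsilon_eM_e>0$ at every edge. There are weights
$w_e>0$ such that
\begin{equation}\label{scalar}
\|X\|_r^r\le\sum_ew_e|X_e|^r
\end{equation}
for every complex matrix $X$ on $\Gamma$, with equality at $X=M$.
\par\smallskip\noindent The proof is in Appendix A.

\head{Lemma 7}. Let $\Gamma$ be sparse, let $2<r<\infty$, and let $w_e>0$. If
(\ref{scalar}) holds for every complex matrix on $\Gamma$, then
$\|T\|_r^r\le\sum_ew_e\|T_e\|_r^r$ for every block matrix $T$ on $\Gamma$.
\par\smallskip\noindent The proof is in Appendix B.

\head{Theorem 8}. Let $\Gamma$ and $M$ be as in Lemma 6, and let $2\le r\le4$.
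If $T$ is a block matrix with $\|T_{ij}\|_r\le|M_{ij}|$ for all $i,j$, then
$\|T\|_r\le\|M\|_r$.
\pf For $2<r<4$ the lemmas give
$\|T\|_r^r\le\sum_ew_e|M_e|^r=\|M\|_r^r$. The endpoints follow by scaling and
continuity in $r$. \QED

\head{Theorem 9}. Take any source and any measurement with a sparse graph, and
define $g$ by (\ref{Mg}). Every visible code of dimension $D$ for $N$ signals
satisfies
\begin{equation}\label{bound}
\overline F\le2^{-\frac{\alpha-1}{\alpha}\left(NS_\alpha(g)-\log D\right)},
\qquad1<\alpha\le2 .
\end{equation}
\pf Decoding and then measuring each output signal amounts to a measurement
$\{\Lambda_\bj\}$ on $\mathbb C^D$. Put $P_{\bi\bj}=\prod_nP_{i_nj_n}$ and
\[
f_\bi=\sum_\bj\sqrt{(P_{\bi\bj}/p_\bi)\tr\omega_\bi\Lambda_\bj},\qquad
f=\Big(\sum_\bi p_\bi f_\bi^2\Big)^{1/2}.
\]
Measurement does not lower fidelity, so $\overline F\le f^2$. We may assume
$f>0$. Define two block matrices by
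\[
L_{\bi\bj}=\frac{\sqrt{p_\bi}\,f_\bi}{f}\,\omega_\bi^{1/2}\Lambda_\bj^{1/2},
\qquad
T_{\bi\bj}=\sqrt{P_{\bi\bj}}\,\frac{L_{\bi\bj}}{\|L_{\bi\bj}\|_2},
\]
with $T_{\bi\bj}=0$ if $L_{\bi\bj}=0$. Then $\|L\|_2=1$ and
$\tr T^\dagger L=f$. The matrix $L$ is a block column times a block row, so its
rank is at most $D$. With $r=2\alpha$, H\"older's inequality gives
\[
f\le\|T\|_r\,\|L\|_{r/(r-1)}\le\|T\|_r\,D^{1/2-1/r}.
\]

The blocks of $T$ satisfy
$\|T_{\bi\bj}\|_r\le\|T_{\bi\bj}\|_2\le\prod_n|M_{i_nj_n}|$. These bounds on the
$r$-norms imply $\|T\|_r\le\|M\|_r^N$, by induction on $N$. Indeed, the
submatrix with given $i_1,j_1$ has norm at most $|M_{i_1j_1}|\,\|M\|_r^{N-1}$ by
the induction hypothesis, and Theorem 8 applies to the matrix of these
submatrices. Since $\|M\|_r^2=2^{-(\alpha-1)S_\alpha(g)/\alpha}$, we obtain
(\ref{bound}). \QED

\head{Theorem 10}. If a source has a matched measurement, then
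\[
\qm=S(g),
\]
and at any smaller rate the fidelity tends to zero exponentially in $N$. In
particular this holds for the sources of Proposition 2, and (\ref{pair}) holds
for every pair of qubit states.
\pf Proposition 1 gives $\qm\le S(g)$. If $q<S(g)$, then $q<S_\alpha(g)$ for
some $\alpha\in(1,2]$, and (\ref{bound}) applies. \QED

\medskip
The R\'enyi entanglement of purification $E_\alpha(\sigma)$ of a state on $AB$
is the infimum of $S_\alpha(AA')$ over its purifications on $AA'BB'$, with
$A'$ and $B'$ finite-dimensional. For classical states of two qubits, Negari
and Khanian \cite{NK} showed that additivity fails for $\alpha<1$ and holds for
$\alpha\ge2$. They conjectured that it holds for $1\le\alpha<2$. Every
$2\times2$ distribution has a sparse graph, so the next statement contains
their conjecture.

\head{Corollary 11}. Let $\pi=\sum_{ij}P_{ij}\proj i\otimes\proj j$, where $P$
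has a sparse graph. For $1\le\alpha\le2$ and every bipartite state $\sigma$,
\[
E_\alpha(\pi)=S_\alpha(g),\qquad
E_\alpha(\pi\otimes\sigma)=E_\alpha(\pi)+E_\alpha(\sigma).
\]
\pf The vector $\sum_{ij}M_{ij}\ket{ii}\ket{jj}$ purifies $\pi$, so
$E_\alpha(\pi\otimes\sigma)\le S_\alpha(g)+E_\alpha(\sigma)$. Conversely, let
$T$ be the coefficient matrix of a purification of $\pi\otimes\sigma$, divided
into blocks by $i$ and $j$. It is a block matrix on $\Gamma$, and each
$T_e/\sqrt{P_e}$ is the coefficient matrix of a purification of $\sigma$.
Theorem 8 gives
\[
S_\alpha(TT^\dagger)\ge S_\alpha(g)+\min_eS_\alpha(T_eT_e^\dagger/P_e)
\]
for $1<\alpha\le2$, and by continuity for $\alpha=1$. The last term is at least
$E_\alpha(\sigma)$. Taking $\sigma$ trivial gives
$E_\alpha(\pi)=S_\alpha(g)$. \QED

\head{Remark 12} (Other pairs). We have not proved (\ref{pair}) when $O$ has
three or more distinct nonzero eigenvalues, since the graph then has several
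cycles. Sparseness enters the lower bound only through Theorem 8. The same
proof therefore gives (\ref{pair}) for all pairs in all dimensions, provided
that Audenaert's inequality $\|T\|_r\le\big\|(\|T_{ij}\|_r)_{ij}\big\|_r$ holds
for two block rows and all $r>2$ close to 2. (For two rows its right side is
increasing in each block norm.) Norm compression for two block rows is the
subject of a preprint of Vuong \cite{Vuo}. We know that work only through
citations and have not checked its statement, so we leave this extension
conditional. \QED

\medskip
The rate for general sources remains open. For commuting sources with several
cycles in one component, our method stops at a definite point. Appendix B needs
a maximal abelian algebra containing one unitary for each independent cycle, and
two unitaries need not lie in such an algebra.

\appendix
\section{Proof of Lemma 6}

Put $\Phi(X)=\|X\|_r^r$. This is additive over the components of $\Gamma$, so
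we may take $\Gamma$ connected.

We first show that, for given moduli $|X_e|$, the signs (\ref{sign}) maximize
$\Phi$. The argument is of the kind used for flux problems on graphs \cite{LL}.
For $t>0$, expand
\[
\det(1+tXX^\dagger)=
\det\begin{pmatrix}1&\sqrt t\,X\\-\sqrt t\,X^\dagger&1\end{pmatrix}
\]
over permutations of the vertices. A fixed point contributes a factor 1, and a
transposition along $e$ contributes $t|X_e|^2$. The only other possibility is
the cycle $e_1,\ldots,e_{2k}$ of $\Gamma$, if there is one. Its two orientations
together contribute
\[
-2(-1)^kt^k\re\big(X_{e_1}\overline{X}_{e_2}\cdots
X_{e_{2k-1}}\overline{X}_{e_{2k}}\big).
\]
Thus (\ref{sign}) minimizes the determinant for every $t$. For $2<r<4$ there is
a constant $c>0$ such that
\[
\Phi(X)=c\int_0^\infty\big[t\tr XX^\dagger-\ln\det(1+tXX^\dagger)\big]\,
t^{-r/2-1}\,dt ,
\]
as one sees by rescaling $t$ for each eigenvalue. The claim follows.

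Next we compare the second derivatives of $\Phi$ in the directions $Z$ and $iZ$,
a device used for entropies by Gour and Friedland \cite{GF}. Pad $X$ with zeros
to make it square, and choose bases in which it is diagonal with entries
$x_k\ge0$. Let $H$ and $A$ be the Hermitian and anti-Hermitian parts of $Z$ in
these bases. Apply the divided-difference formula for the second derivative of
a trace function to
$\Phi(X)=\frac12\tr\big|\big(\begin{smallmatrix}0&X\\X^\dagger&0
\end{smallmatrix}\big)\big|^r$. This gives
\[
\Phi''[Z]=r\sum_{kl}\big(a_{kl}|H_{kl}|^2+b_{kl}|A_{kl}|^2\big),\qquad
a_{kl}=\frac{x_k^{r-1}-x_l^{r-1}}{x_k-x_l},\quad
b_{kl}=\frac{x_k^{r-1}+x_l^{r-1}}{x_k+x_l},
\]
with limits understood. If $x_k/x_l=e^{2\theta}$, then
$a_{kl}/b_{kl}=\tanh((r-1)\theta)/\tanh\theta$, which lies between $1$ and
$r-1$. Replacing $Z$ by $iZ$ exchanges the roles of $H$ and $A$. Hence
\begin{equation}\label{iZ}
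\Phi''[Z]\le(r-1)\,\Phi''[iZ].
\end{equation}

For positive numbers $u_e$, let $X_e=\varepsilon_eu_e^{1/r}$ and
$\phi(u)=\Phi(X)$. Given real $\zeta_e$, put $Z_e=\zeta_eX_e$ and
$Y_e=\zeta_e^2X_e$. Along the curve $X_ee^{it\zeta_e}$ the function $\Phi$ is
largest at $t=0$, so $\Phi''[iZ]\le\Phi'[Y]$. Along the line
$u_e(1+rt\zeta_e)$, the second derivative of $\phi$ at $t=0$ is
\[
\Phi''[Z]-(r-1)\Phi'[Y]\le\Phi''[Z]-(r-1)\Phi''[iZ]\le0 ,
\]
by (\ref{iZ}). So $\phi$ is concave. It is also homogeneous of degree one.
Therefore $\phi(u)\le\sum_ew_eu_e$, where $w$ is the gradient of $\phi$ at
$u_e=|M_e|^r$, and equality holds at that point. The optimality of the signs and
continuity now give (\ref{scalar}) for all $X$. A matrix with a single nonzero
entry shows that $w_e\ge1$. \QED

\section{Proof of Lemma 7}

We will construct an extremizer of a dual inequality and show that its blocks
commute. We may again take $\Gamma$ connected, with at least one edge. By
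padding with zeros we may take all blocks square and of the same size.

Let $s=r/(r-1)\in(1,2)$ and $v_e=w_e^{1-s}$. By duality, the assertion for a
given block size is equivalent to
\begin{equation}\label{dual}
\Psi(R):=\sum_ev_e\|R_e\|_s^s\le\|R\|_s^s
\end{equation}
for all block matrices $R$ of that size, whether or not they are on $\Gamma$.
The hypothesis is that (\ref{dual}) holds for scalar matrices.

For a row $z$ and an integer $m\ge1$, let $R^{z,m}$ be $R$ with all other rows
divided by $m$. Define $R^{z,m}$ in the same way for a column $z$. Fix $\eta>0$
and put
\[
\Omega(R)=\|R\|_s^s+\eta\sum_z\sum_{m\ge1}2^{-m}\|R^{z,m}\|_s^s
=:\sum_\nu c_\nu\|R^\nu\|_s^s .
\]
Let $C$ be the supremum of $\Psi/\Omega$ over all block sizes. It is positive,
and it is finite because $\|R_e\|_s\le\|R\|_s$. It suffices to prove $C\le1$,
since we can then let $\eta\to0$. For a function $f$ of matrices, write
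\[
\Theta_R[f]=C\sum_\nu c_\nu f(R^\nu)-\sum_ev_ef(R_e),\qquad
\Theta(R)=\Theta_R\big[\|\cdot\|_s^s\big]\ge0 .
\]

Choose $R_n$ with $\|R_n\|_s=1$ and $\Theta(R_n)\to0$. Multiplying a block row
on the left, or a block column on the right, by a unitary does not change
$\Theta$. Working outward along a fixed spanning tree, we may therefore make
the blocks of $R_n$ on the tree positive semidefinite. At most one edge
remains. Write its block as a positive semidefinite matrix times a unitary
$U_n$, and take $U_n=1$ if there is no such edge.

Below, $K$ is a Hermitian contraction of the size of one block, and it
multiplies block matrices blockwise. We let $K_n$ be any sequence of such
contractions. For a polar decomposition $X=|X^\dagger|W$ we write
$X^{[a]}=|X^\dagger|^aW$.

\head{Step 1: First variation.} Convexity and the Clarkson--McCarthy inequality
$\|X+Z\|_s^s+\|X-Z\|_s^s\le2\|X\|_s^s+2\|Z\|_s^s$ \cite{McC} give
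\[
0\le\|X+Z\|_s^s-\|X\|_s^s-s\re\tr X^{[s-1]}Z^\dagger\le2\|Z\|_s^s .
\]
Apply this to each term of $\Theta(R_n+tK_nR_nK_n)\ge0$. Let $n\to\infty$, and
then let $t\to0$ from either side. Since $s>1$, we get
\begin{equation}\label{first}
\Theta_{R_n}\big[X\mapsto\re\tr K_nX^{[s-1]}K_nX^\dagger\big]\to0 .
\end{equation}

\head{Step 2: Second variation.} For $\mu>0$ and $|t|\le\frac12$, put
\[
X(t)=(1+tJ)^{1/2}\begin{pmatrix}X&0\\0&\sqrt\mu\,X\end{pmatrix},\qquad
J=\begin{pmatrix}0&K\\K&0\end{pmatrix}.
\]
Applying this operation to every block of $R$ applies it, up to a reordering of
rows and columns, to every $R^\nu$.

Let $\beta=s/2\in(\frac12,1)$ and $y(\lambda)=\lambda/(1+\lambda)$. For $0<a<1$
we have the integrals
\begin{equation}\label{mellin}
\int_0^\infty y(\tau\lambda)\,\tau^{-a-1}d\tau
=a\int_0^\infty\ln(1+\tau\lambda)\,\tau^{-a-1}d\tau
=\frac{\pi\lambda^a}{\sin\pi a}.
\end{equation}
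With $Y_\tau=y(\tau XX^\dagger)\oplus y(\mu\tau XX^\dagger)$,
\[
\det\big(1+\tau X(t)^\dagger X(t)\big)
=\det\big(1+\tau X(0)^\dagger X(0)\big)\,\det(1+tJY_\tau).
\]
Expand $\ln\det(1+tJY_\tau)$ in powers of $t$. The odd terms vanish, and
$|\tr(JY_\tau)^k|\le\tr Y_\tau$ for all $k\ge1$. Integration by means of
(\ref{mellin}) gives
\[
\|X(t)\|_s^s=(1+\mu^\beta)\|X\|_s^s\,\big(1+O(t^4)\big)-c\,t^2B_\mu(X,K),
\]
where $c>0$ and the implied constant depend only on $s$, and
\[
B_\mu(X,K)=\int_0^\infty
\tr\big[K\,y(\tau XX^\dagger)\,K\,y(\mu\tau XX^\dagger)\big]\,
\tau^{-\beta-1}d\tau .
\]
Now $\Theta(R_n(t))\ge0$, because $C$ is a supremum over all block sizes.
Letting $n\to\infty$ and then $t\to0$, we find
$\limsup_n\Theta_{R_n}[B_\mu(\cdot,K_n)]\le0$ for every $\mu$.

We integrate this against $\mu^{-3/2}d\mu$. By (\ref{mellin}),
\[
0\le B_\mu(X,K)\le\frac{\pi}{\sin\pi\beta}\min(1,\mu^\beta)\,\|X\|_s^s .
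\]
This bound is integrable because $\beta>\frac12$, so Fatou's lemma applies.
Using (\ref{mellin}) first in $\mu$ and then in $\tau$, we see that
$\int B_\mu(X,K)\mu^{-3/2}d\mu$ is a fixed positive multiple of
$\tr K|X^\dagger|^{s-1}K|X^\dagger|$. Exchanging rows and columns gives the same
conclusion with $|X|$ in place of $|X^\dagger|$. Adding the two and using
(\ref{first}), we arrive at
\begin{equation}\label{key}
\limsup_n\Theta_{R_n}[\cQ(\cdot,K_n)]\le0 ,
\end{equation}
where
\begin{align}
\cQ(X,K)&=\tr K|X^\dagger|^{s-1}K|X^\dagger|+\tr K|X|^{s-1}K|X|
-2\re\tr KX^{[s-1]}KX^\dagger\nonumber\\
&=\big\|\,|X^\dagger|^{(s-1)/2}(K-WKW^\dagger)\,|X^\dagger|^{1/2}\big\|_2^2 .
\label{square}
\end{align}
Note that $\cQ(X^\dagger,K)=\cQ(X,K)\ge0$.

\head{Step 3: Passing to a limit.} The block sizes may grow with $n$, so we
take a limit along a free ultrafilter. We use Raynaud's theorem \cite{Ray},
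which provides a von Neumann algebra $\cM$ with the following properties.
\begin{itemize}
\item[(i)] Bounded sequences of operators on $\ell_2$ have limits in $\cM$. The
limit map is a $*$-homomorphism with weak$^*$ dense range.
\item[(ii)] For $0<a<\infty$, the ultrapower of the Schatten $a$-class is
isometric to the Haagerup space $L_a(\cM)$.
\item[(iii)] These identifications respect adjoints, positivity, products, the
trace on $L_1$, and the maps $X\mapsto X^{[a]}$. The latter are uniformly
continuous on bounded sets.
\end{itemize}
The same holds for matrices of fixed size over these spaces. For polar
decompositions and supports in $L_a(\cM)$, see \cite{PX}. We also use the
standard fact that if a bounded net converges strongly to $K$, then its products
with a fixed $X\in L_a(\cM)$ converge to $KX$ in norm.

Regard the blocks as operators on $\ell_2$, extending $U_n$ by the identity.
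Let $R$ and $U$ be the limits of $R_n$ and $U_n$. Then $\|R\|_s=1$ and
$\Theta(R)=0$, while $\Theta\ge0$ on all block matrices over $L_s(\cM)$. The
tree blocks of $R$ are positive. The remaining edge block, if any, is a positive
element times the unitary $U$.

By (\ref{key}), $\Theta_R[\cQ(\cdot,K)]\le0$ for every Hermitian contraction $K$
in the range of the limit map. By Kaplansky's density theorem and homogeneity,
this extends to all Hermitian $K\in\cM$. Suppose that $K$ commutes with $U$. For
$X=R_e$ the three traces defining $\cQ$ are then equal, so $\cQ(R_e,K)=0$ at
every edge. Hence $\cQ(R^\nu,K)=0$ for every $\nu$. Let $R^z$ denote the single
row or column $z$ of $R$. Letting $m\to\infty$ in $R^{z,m}$, we obtain
\begin{equation}\label{rigid}
\cQ(R^z,K)=0\qquad\text{for all $z$ and all Hermitian $K$ commuting with $U$.}
\end{equation}

\head{Step 4: Supports.} Let $ij$ be an edge and let $j'$ be another column.
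Let $Q$ be the complement of the left support of $R_{ij}$. Widen column $j$ by
appending to it $t$ times column $j'$, where $t>0$. Each $\|R^{z,m}\|_s$ grows
by a factor of at most $(1+m^2t^2)^{1/2}$, so $\Omega$ grows by $O(t^2)$. No
term of $\Psi$ decreases, and by pinching
\[
\|(R_{ij},\,tR_{ij'})\|_s^s\ge\|(R_{ij},\,tQR_{ij'})\|_s^s
=\|R_{ij}\|_s^s+t^s\|QR_{ij'}\|_s^s .
\]
Since $s<2$ and $\Theta$ cannot become negative, $QR_{ij'}=0$. Thus each edge
block has the left support of its whole row. By symmetry it has the right
support of its whole column.

The tree blocks are positive and the tree is connected, so all these supports
are one projection $Q_0$. The remaining edge block, if any, has left support
$Q_0$ and right support $U^\dagger Q_0U$, so $U$ commutes with $Q_0$. Replacing
$\cM$ by $Q_0\cM Q_0$, we may assume that every edge block has left and right
support 1.

\head{Step 5: Commutativity.} Let $\cA$ be a maximal abelian $*$-subalgebra of
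$\cM$ containing $U$. The polar decompositions of the rows and columns give
\[
R_{ij}=G_iW_{ij}=W'_{ij}G'_j ,
\]
where $G_i,G'_j\in L_s(\cM)$ are positive with support 1 and
$W_{ij},W'_{ij}\in\cM$. By (\ref{square}) and (\ref{rigid}), every projection
$K\in\cA$ satisfies $K=\sum_jW_{ij}KW_{ij}^\dagger$. Multiplying on both sides
by $1-K$ gives $(1-K)W_{ij}K=0$. The same holds with $K$ and $1-K$ exchanged, so
$W_{ij}$ commutes with $K$. By maximality $W_{ij}\in\cA$, and likewise
$W'_{ij}\in\cA$. On edges these elements have support 1, so they can be
cancelled from equations.

We use the following form of the Fuglede--Putnam theorem:
\begin{equation}\label{FP}
\text{if $G\in L_s(\cM)$ is positive, $a,b\in\cA$ and $Ga=bG$, then $Ga=aG$.}
\end{equation}
Rosenblum's proof \cite{Ros} applies. The entire function
$e^{i\xi b^\dagger}Ge^{-i\xi a^\dagger}$ of $\xi$ equals
$e^{i(\xi b^\dagger+\bar\xi b)}Ge^{-i(\xi a^\dagger+\bar\xi a)}$. It is
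therefore bounded in $L_s(\cM)$, and so constant. Thus
$Ga^\dagger=b^\dagger G$, whence $aG=Gb$ and $G^2a=GbG=aG^2$. It follows that
$a$ commutes with $G$.

For an edge $ij$ and $a\in\cA$ we have
$[a,G_i]W_{ij}=[a,R_{ij}]=W'_{ij}[a,G'_j]$. So an element of $\cA$ that
commutes with one of the $G_i$ or $G'_j$ commutes with all of them. Let $\cA_0$
be the von Neumann algebra of such elements.

On a tree edge $R_{ij}$ is self-adjoint, and (\ref{FP}) gives
$W_{ij},W'_{ij}\in\cA_0$. Now take any row $i$ and column $j$. Following the
tree path between them, we find $a,b\in\cA_0$ of support 1 with $aG_i=bG'_j$.
Then
\[
G_i\,(bW_{ij})=bR_{ij}=(aW'_{ij})\,G_i .
\]
By (\ref{FP}), $bW_{ij}\in\cA_0$, and cancelling $b$ gives $W_{ij}\in\cA_0$.

\head{Step 6: Conclusion.} Let $G$ be one of the $G_i$. Multiplying the
relations obtained from the tree paths, we find $a\in\cA_0$ of support 1 and
$m_{ij}\in\cA_0$ such that $aR_{ij}=m_{ij}G$ for all $i,j$. Cut down by the
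spectral projection of $|a|$ for $[\delta,\infty)$, which increases to 1 as
$\delta\to0$. On that projection, approximate the elements $a^{-1}m_{ij}$ of the
abelian algebra $\cA_0$ uniformly by simple functions. This shows that $R$ is a
norm limit of finite sums
\[
\sum_lX_l\otimes K_lG ,
\]
where the $X_l$ are scalar matrices and the $K_l$ are mutually orthogonal
projections commuting with $G$. For such a sum, the two sides of (\ref{dual})
are
\[
\sum_l\Psi(X_l)\,\|K_lG\|_s^s\qquad\text{and}\qquad
\sum_l\|X_l\|_s^s\,\|K_lG\|_s^s .
\]
The scalar hypothesis therefore gives (\ref{dual}) for $R$. Finally,
$C\,\Omega(R)=\Psi(R)\le\|R\|_s^s\le\Omega(R)$, so $C\le1$. \QED

\begin{thebibliography}{99}\small
\bibitem{Sch} B. Schumacher, Phys. Rev. A {\bf 51}, 2738 (1995).
\bibitem{Hor98} M. Horodecki, Phys. Rev. A {\bf 57}, 3364 (1998).
\bibitem{BCFJS} H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa and
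B. Schumacher, On quantum coding for ensembles of mixed states,
J. Phys. A {\bf 34}, 6767 (2001).
\bibitem{KI} M. Koashi and N. Imoto, Phys. Rev. Lett. {\bf 87}, 017902 (2001).
\bibitem{Hor00} M. Horodecki, Phys. Rev. A {\bf 61}, 052309 (2000).
\bibitem{Hay} M. Hayashi, Phys. Rev. A {\bf 73}, 060301 (2006).
\bibitem{THLD} B. M. Terhal, M. Horodecki, D. W. Leung and D. P. DiVincenzo,
J. Math. Phys. {\bf 43}, 4286 (2002).
\bibitem{Kha} Z. Baghali Khanian, Strong converse bounds for compression of
mixed states, arXiv:2206.09415.
\bibitem{KG} A. Krohn-Grimberghe, The entanglement of purification is not
additive, arXiv:2609.29539.
\bibitem{KN} Z. Baghali Khanian and A.-R. Negari, Entanglement of purification
for Werner states: canonical purification and nonadditivity, arXiv:2610.03630.
\bibitem{NK} A.-R. Negari and Z. Baghali Khanian, R\'enyi entanglement of
purification is non-additive, arXiv:2608.28897.
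\bibitem{DVC} W. D\"ur, G. Vidal and J. I. Cirac, Phys. Rev. A {\bf 64},
022308 (2001).
\bibitem{Win} A. Winter, Compression of sources of probability distributions
and density operators, arXiv:quant-ph/0208131.
\bibitem{Pol} A. M. Polloreno, A Koashi--Imoto criterion for Holevo-rate
visible compression, arXiv:2611.33129.
\bibitem{King} C. King, Inequalities for trace norms of $2\times2$ block
matrices, arXiv:quant-ph/0302069.
\bibitem{KiNa} C. King and M. Nathanson, New trace norm inequalities for
$2\times2$ blocks of diagonal matrices, arXiv:math/0312194.
\bibitem{Aud} K. M. R. Audenaert, On a norm compression inequality for
$2\times N$ partitioned block matrices, arXiv:math/0702186.
\bibitem{Fang} K. Fang, The classical capacity of generalized
amplitude-damping channels and its strong-converse exponent, arXiv:2609.14621.
\bibitem{Hei} O. Hein\"avaara, Tracial joint spectral measures,
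arXiv:2310.03227.
\bibitem{Dong} D.-D. Dong, X.-K. Song, L. Ye, G. Adesso and D. Wang,
Entanglement cost of an arbitrary state of two qubits, arXiv:2611.40180.
\bibitem{Fang2} K. Fang, Entanglement cost of simulating qubit channels,
arXiv:2612.03467.
\bibitem{Vuo} Vuong, Schatten norm compression for two block rows, Zenodo
preprint (2026), as cited in arXiv:2612.26557.
\bibitem{FC} C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. {\bf 3}, 345
(1995).
\bibitem{Uhl} A. Uhlmann, Rep. Math. Phys. {\bf 9}, 273 (1976).
\bibitem{LL} E. H. Lieb and M. Loss, Duke Math. J. {\bf 71}, 337 (1993).
\bibitem{GF} G. Gour and S. Friedland, IEEE Trans. Inf. Theory {\bf 59}, 603
(2013).
\bibitem{McC} C. A. McCarthy, Israel J. Math. {\bf 5}, 249 (1967).
\bibitem{Ray} Y. Raynaud, On ultrapowers of non commutative $L_p$ spaces,
J. Operator Theory {\bf 48}, 41 (2002).
\bibitem{PX} G. Pisier and Q. Xu, Non-commutative $L^p$-spaces, in {\it Handbook
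of the Geometry of Banach Spaces}, Vol.~2 (North-Holland, 2003), p.~1459.
\bibitem{Ros} M. Rosenblum, J. London Math. Soc. {\bf 33}, 376 (1958).
\end{thebibliography}

\end{document}
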